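# Photoinduced Quantum Anomalous Hall States in Ordinary Bands with Dilute Non-magnetic Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circularly polarized light has been predicted to turn a topological Anderson insulator into a quantum anomalous Hall (QAH) insulator. That route needs a narrow-gap host with spin-orbit coupling, disorder that inverts its bands, and light above a threshold intensity. Here we prove that light and non-magnetic impurities can produce a QAH state without any of these. The host may be a single square-lattice band, or a normal insulator of Bernevig-Hughes-Zhang type with any positive mass, and the light may be arbitrarily weak. The impurities are scalar, dilute and irregularly placed, and each binds a level one photon below the band edge. As their density $n$ tends to zero, the exact Floquet problem converges to a universal two-band Hamiltonian. Its QAH phase has a true quasienergy gap that reaches $2\pi\hbar^2n/[m^*\ln(1/n)]$, where $m^*$ is the effective mass. The result holds for each admissible configuration and uses no Born approximation, high-frequency expansion or disorder average.

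---

A two-dimensional band with a nonzero Chern number gives a quantized Hall conductance and chiral edge transport in zero magnetic field [1]. This quantum anomalous Hall (QAH) effect was first observed in magnetically doped topological insulators [2]. Circularly polarized light (CPL) breaks time-reversal symmetry without magnetic order. It can gap a Dirac cone [3] or invert two bands resonantly [4], and resonant shaking plays the same role in optical lattices [5].

Disorder offers a second way to change band topology. In the topological Anderson insulator (TAI), a random potential reverses the Dirac mass of the Bernevig-Hughes-Zhang (BHZ) model [6,7], and similar transitions occur in driven systems [8]. Ning, Zheng, Xu and Wang [9] combined a high-frequency expansion with the self-consistent Born approximation and found that CPL converts a TAI into a QAH insulator. In their scheme the disorder must first invert the bands, and the light must then be strong enough to undo the inversion for one spin. Starting from a normal insulator (NI), they find no transition.

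Two recent works advance the static problem. Bal [10] justified the Born mass correction by norm-resolvent homogenization and identified alloys with a true gap. In that regime a single parabolic band stays trivial. Seth and Kimchi [11] showed, by a T-matrix analysis and numerics, that bound states with vorticity can form topological impurity bands. Their defects break time-reversal symmetry and their hosts are of Dirac type. All of these disorder-based mechanisms use a multiband structure that the clean crystal already has.

Here we show that CPL and scalar impurities can create that structure themselves. An impurity level dressed by one circular photon carries one extra unit of angular momentum. At the band edge it therefore acts as a $p$-wave resonance of a single chirality. We prove that a dilute set of such resonances forms an isolated Chern band, and we determine the limiting phase boundary and gap in closed form.

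We set $\hbar$ and the lattice constant to one and write $\lambda_{\mathbf k}=4-2\cos k_x-2\cos k_y$. We consider two hosts on the square lattice,

$$
\begin{aligned}
\text{I:}\quad h(\mathbf k)&=\beta\lambda_{\mathbf k},\\
\text{II:}\quad h_s(\mathbf k)&=-D\lambda_{\mathbf k}+sA\sin k_x\,\sigma_x+A\sin k_y\,\sigma_y+(M-B\lambda_{\mathbf k})\sigma_z .
\end{aligned}\tag{1}
$$

Host I, with $\beta>0$, is a single spin-degenerate band. Host II is the lattice form of the model of Ref. [9], with spin $s=\pm$. We take $A\neq0$, $B<-|D|$ and any $M>0$, so that it is an NI, and we put $\beta=-B-D$. Let $W$ be the distance between the top and bottom of the undriven host spectrum.

The light is normally incident, with helicity $\eta=\pm1$ and frequency $\omega>W$. The full Hamiltonian is

$$
H(t)=h\big(\mathbf k+e\mathbf A(t)\big)+U\sum_{j}|\mathbf R_j\rangle\langle\mathbf R_j|,\qquad e\mathbf A(t)=k_A(\cos\omega t,\ \eta\sin\omega t).\tag{2}
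$$

The impurity potential is the same for all spins and orbitals. The density is $n=L^{-2}$, and we assume only that the impurities can be labeled by $j\in\mathbb Z^2$ so that

$$
|\mathbf R_i-\mathbf R_j|\ge\rho L\quad(i\ne j),\qquad |\mathbf R_j-Lj|\le\Lambda L .\tag{3}
$$

Here $\rho>0$ and $\Lambda<\infty$ are arbitrary but fixed. For example, one may place $N^2$ impurities at random in each square of side $NL$, subject to the minimum distance.

The quasienergies form the spectrum of $K=-i\partial_t+H(t)$, acting on time-periodic wave functions [12]. We keep all harmonics. Let $E_c+bk^2$ be the bottom of the conduction band of the clean driven host, so that $b=1/2m^*$. For host II we mean the spin $s=\eta$, whose band edge the light makes the lower of the two.

In the Supplemental Material (SM) we show that a single impurity has a critical strength $U_c<0$, at which its dressed level reaches $E_c$. The level couples to the band through the form factor $g\,w(\mathbf k)$, where

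$$
w(\mathbf k)=k_x-i\eta k_y,\qquad g=\frac{k_A}{\omega}\left|\beta-\frac{A^2}{\omega-2M}\right|+o(k_A).\tag{4}
$$

The term in $A^2$ is absent for host I. For host II we exclude the single frequency $\omega_*=2M+A^2/\beta$. With the values $A=1$, $B=-0.25$, $D=-0.2$ of Ref. [9], this frequency lies below $W$ and is already excluded. We define an energy $\Delta$ and a dimensionless detuning $\nu$ by

$$
\Delta=\frac{4\pi bn}{\ln(1/n)}=\frac{2\pi n}{m^*\ln(1/n)},\qquad \frac1U=\frac1{U_c}-\frac{ng^2}{b}\,\nu .\tag{5}
$$

Positive $\nu$ means that the photon lifts the level slightly above the band edge.

**Theorem.** *Fix either host, a frequency as above, and any sufficiently small $k_A>0$. The following statements hold as $n\to0$, uniformly over configurations obeying Eq. (3) and over $\nu$ in compact subsets of $\mathbb R\setminus\{0\}$.*

*(a) In every bounded window, the spectrum of $(K-E_c)/\Delta$ converges to that of*

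$$
H_{\rm eff}(\mathbf q)=\begin{pmatrix}q^2+1&-\bar w(\mathbf q)\\-w(\mathbf q)&\nu+1\end{pmatrix},\qquad \mathbf q\in\mathbb R^2 .\tag{6}
$$

*(b) For small $n$, the lower band of $H_{\rm eff}$ corresponds to an isolated Floquet band. Its Chern number is $0$ for $\nu<0$ and $-\eta$ for $\nu>0$. In host I each spin has such a band. In host II it belongs to the spin $s=\eta$, and the other spin has no spectrum in the window.*

*(c) For each spin, the bands below it in the Floquet zone have total Chern number zero.*

The zone begins in the gap that separates successive replicas of the host spectrum. For host I the theorem also holds for every $0<k_A<2.4$, provided $\omega$ is large enough.

An eigenvalue $E\ne\nu$ of Eq. (6) satisfies $q^2=(E-1)(E-1-\nu)/(E-\nu)$. This gives the following phase diagram, with quasienergies measured from $E_c$ in units of $\Delta$.

| Detuning | Impurity band | Gap above it | Chern number | Phase |
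|---|---|---|---|---|
| $\nu<0$ | $[\nu,\,1+\nu]$ | $(1+\nu,\,1)$ | $0$ | NI |
| $0<\nu<1$ | $[\nu,\,1]$ | $(1,\,1+\nu)$ | $-\eta$ | QAH |
| $\nu\ge1$ | $[1,\,\nu]$ | $(\nu,\,1+\nu)$ | $-\eta$ | QAH |

The QAH gap is thus $[\min(\nu,1)+o(1)]\Delta$. At $\nu=1$ the ratio of the width of the Chern band to this gap tends to zero.

The coupling $g$ has dropped out of Eq. (6). To see why, note that an $s$-wave scatterer in two dimensions shifts the band edge by the universal amount $\Delta$, as is familiar from the dilute Bose gas and from perforated media [13]. A $p$-wave threshold state has a $1/r$ tail, whose norm grows logarithmically [14]. Once this tail dominates the norm, $g$ cancels from the normalized coupling. The proof shows that only these two channels survive, and that they act over a length $\xi=\sqrt{b/\Delta}\gg L$. The impurity positions then become irrelevant.

Suppose that the Floquet states are filled up to a quasienergy in the QAH gap, as in Ref. [9]. The period-averaged Hall conductivity is then the total Chern number times $e^2/h$ [3,15], so

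$$
\sigma^c_{xy}=-2\eta\,\frac{e^2}{h}\quad\text{(host I)},\qquad \sigma^c_{xy}=-\eta\,\frac{e^2}{h}\quad\text{(host II)}.\tag{7}
$$

Host II has one net chiral edge mode, and the helicity selects both its spin and its direction. Both ingredients are needed. Without light, time reversal makes the total Chern number vanish. Without impurities, the weakly driven bands are trivial.

The impurity strengths may also be random.

**Corollary.** *Let each impurity have its own detuning $\nu_j\in[\nu_-,\nu_+]$, where $0<\nu_-\le\nu_+<\nu_-+1$. For small $n$, any fixed closed subinterval of $\big(\max(1,\nu_+),\,1+\nu_-\big)$ is free of spectrum, and Eq. (7) holds there.*

The result has three limitations.

1. It is asymptotic, and the convergence is logarithmic. One error term is of order $1/[g^2\ln(1/n)]$, so weaker light requires much greater dilution and gives a smaller gap. We make no prediction of an operating temperature.
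2. Independently placed impurities are not covered. Some uniformity is necessary for a true gap, because arbitrarily large voids would restore the host spectrum above $E_c$.
3. The electrons are non-interacting, and the occupation of the Floquet bands is assumed rather than derived.

In summary, light and non-magnetic impurities produce a QAH state without a parent TAI, without spin-orbit coupling and without a threshold intensity. The state is described by the universal Hamiltonian (6), which follows from the exact driven lattice model in the dilute limit. Its gap is free of states for every configuration satisfying Eq. (3), and it survives bounded randomness in the impurity strengths.

**References**

[1] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[2] C.-Z. Chang *et al.*, Science **340**, 167 (2013).

[3] T. Oka and H. Aoki, Phys. Rev. B **79**, 081406(R) (2009).

[4] N. H. Lindner, G. Refael, and V. Galitski, Nat. Phys. **7**, 490 (2011).

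[5] S.-L. Zhang and Q. Zhou, arXiv:1403.0210.

[6] B. A. Bernevig, T. L. Hughes, and S.-C. Zhang, Science **314**, 1757 (2006).

[7] J. Li, R.-L. Chu, J. K. Jain, and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009); C. W. Groth *et al.*, *ibid.* **103**, 196805 (2009).

[8] P. Titum, N. H. Lindner, M. C. Rechtsman, and G. Refael, Phys. Rev. Lett. **114**, 056801 (2015); P. Titum, N. H. Lindner, and G. Refael, arXiv:1702.02956; J.-H. Zheng, A. Dutta, M. Aidelsburger, and W. Hofstetter, arXiv:2309.07035.

[9] Z. Ning, B. Zheng, D.-H. Xu, and R. Wang, arXiv:2108.06875.

[10] G. Bal, arXiv:2610.38150.

[11] A. Seth and I. Kimchi, arXiv:2609.09118.

[12] H. Sambe, Phys. Rev. A **7**, 2203 (1973).

[13] M. Schick, Phys. Rev. A **3**, 1067 (1971); D. Cioranescu and F. Murat, in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997).

[14] For this logarithm in few-body physics, see Y. Nishida, S. Moroz, and D. T. Son, Phys. Rev. Lett. **110**, 235301 (2013).

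[15] H. Dehghani, T. Oka, and A. Mitra, Phys. Rev. B **91**, 155422 (2015).

[16] J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. **159**, 399 (1994); J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); A. Elgart, G. M. Graf, and J. H. Schenker, Commun. Math. Phys. **259**, 185 (2005).

[17] G. M. Graf and C. Tauber, Ann. Henri Poincaré **19**, 709 (2018).

---

# Supplemental Material

We first establish two properties of the clean host and of a single impurity. We then derive the dilute limit of the resolvent and compute the Chern numbers. Throughout, $\int_{\mathbf k}=\int d^2k/(2\pi)^2$. For host II we work in the block $s=\eta$ until Sec. VI.

## I. The Floquet operator

Let $\mathfrak h$ be the space of time-periodic orbital vectors on one site, with the time-averaged inner product. The clean operator

$$K_0(\mathbf k)=-i\partial_t+h(\mathbf k+e\mathbf A(t))$$

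acts on $\mathfrak h$. It is analytic in $\mathbf k$ and $k_A$ and has compact resolvent. We write $|\pm\rangle$ for the eigenvectors of $\sigma_z$, and $|+\rangle$ for the single orbital of host I.

Let $\mathbf k'=(-k_y,k_x)$, and define

$$(\mathcal R\phi)(t)=\mathrm{diag}(1,is)\,\phi\big(t-\eta\pi/2\omega\big),$$

omitting the matrix for host I. Substitution in Eq. (1) gives the fourfold symmetry $K_0(\mathbf k')=\mathcal RK_0(\mathbf k)\mathcal R^\dagger$. The first property is the following.

**(P1)** *$E_c$ is a simple eigenvalue of $K_0(0)$, with eigenvector $u_0=\mathcal Ru_0$. It is not an eigenvalue of $K_0(\mathbf k)$ for $\mathbf k\ne0$. Its branch is $E_c+\varepsilon(\mathbf k)$, where $\varepsilon=bk^2+O(k^4)$ and $b>0$.*

At $k_A=0$, the operator $K_0$ equals $h+m\omega$ on the harmonic $e^{im\omega t}$. These replicas are disjoint because $\omega>W$. For host I, (P1) is then immediate. For host II the two bands obey

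$$E_+\ge h_{++}=M+\beta\lambda_{\mathbf k},\qquad E_-\le h_{--}\le-M,$$

so (P1) holds with $E_c=M$ and $b=\beta+A^2/2M$. It persists for small $k_A$, because the symmetry pins the nondegenerate minimum at $\mathbf k=0$ and keeps it isotropic. By compactness of the Brillouin zone, (P1) implies that $K_0$ has a gap immediately below $E_c$.

For small $\mathbf k$, let $u_{\mathbf k}$ be the normalized projection of $u_0$ onto the eigenspace of this branch. Put $\Pi=1-|u_0\rangle\langle u_0|$. Then

$$
u_{\mathbf k'}=\mathcal Ru_{\mathbf k},\qquad \langle u_0|u_{\mathbf k}\rangle=1+O(k^2),\qquad \Pi u_{\mathbf k}=O(k).\tag{S1}
$$

## II. The single impurity

Define the threshold operator

$$
\Theta=\int_{\mathbf k}\Pi\,[K_0(\mathbf k)-E_c]^{-1}\,\Pi .\tag{S2}
$$

Its integrand is bounded, by Eq. (S1). Hence $\Theta$ is compact, self-adjoint and norm-continuous in $k_A$, and it commutes with $\mathcal R$. The second property defines $U_c$ and $g$.

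**(P2)** *$\Theta$ has a simple eigenvalue $-1/U_c>0$, whose unit eigenvector $v$ satisfies $\mathcal Rv=-i\eta v$ and*

$$
\langle v|u_{\mathbf k}\rangle=g\,w(\mathbf k)+O(k^3),\qquad g>0.\tag{S3}
$$

*The eigenvalue.* At $k_A=0$, $\Theta$ is diagonal in the basis $e^{im\omega t}|\pm\rangle$. Its entries are $\mathcal G_\pm(E_c-m\omega)$, where

$$\mathcal G_\pm(z)=\int_{\mathbf k}\langle\pm|(h-z)^{-1}|\pm\rangle,$$

except that the entry $(0,+)$ is zero. Let $E_{\min}$ and $E_{\max}$ be the ends of the host spectrum. The entry $(1,+)$ is at least $1/(E_{\max}-E_c+\omega)$, and no other entry equals it:

- Entries with $m<0$ are negative.
- The entry $(0,-)$ is $\int_{\mathbf k}\beta\lambda_{\mathbf k}/\det(h-M)$, which is negative.
- Entries with $m\ge2$ are at most $1/(E_{\min}-E_c+2\omega)$. This is smaller because $\omega>W$.
- The entry $(1,-)$ is larger, by $\int_{\mathbf k}2(M-B\lambda_{\mathbf k})/\det(h-E_c+\omega)>0$.

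This simple eigenvalue persists for small $k_A$. Its eigenvector $v$ is close to $e^{i\omega t}|+\rangle$ and has the same symmetry eigenvalue $-i\eta$. Since $w(\mathbf k')=-i\eta\,w(\mathbf k)$, Eq. (S1) forces the form (S3). It remains to show that $g\neq0$.

*The coupling.* At $k_A=0$ we have $u_{\mathbf k}=(1,\ sA\bar w/2M)^T+O(k^2)$, which has no term proportional to $w$. To order $k_A$, we may therefore compute $g$ with $v=e^{i\omega t}|+\rangle$. First-order perturbation theory gives the first harmonic of $u_{\mathbf k}$ as

$$
-\tfrac12k_A\,(h+\omega-E_+)^{-1}\,[(\partial_{k_x}-i\eta\,\partial_{k_y})h]\,u_{\mathbf k}\big|_{k_A=0}.
$$

To linear order in $\mathbf k$, the last two factors give $(2\beta w,\ 2sA)^T$. The first row of the inverse matrix is $\big(1/\omega,\ -sAw/[\omega(\omega-2M)]\big)$. The $|+\rangle$ component is thus

$$-\frac{k_A}{\omega}\Big(\beta-\frac{A^2}{\omega-2M}\Big)w .$$

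After a choice of the phase of $v$, this proves Eq. (4) and (P2). For host I, omit the second orbital.

*Stronger light in host I.* Let $\bar h=\beta[4-2J_0(k_A)(\cos k_x+\cos k_y)]$ be the time average of $h(\mathbf k+e\mathbf A)$, where $J_m$ are Bessel functions. Let $\phi_{\mathbf k}(t)=O(1/\omega)$ be the zero-mean primitive of $h(\mathbf k+e\mathbf A)-\bar h$. The exact eigenvectors of $K_0(\mathbf k)$ are $e^{im\omega t-i\phi_{\mathbf k}}$, with eigenvalues $\bar h+m\omega$.

For $J_0(k_A)>0$ and large $\omega$, (P1) therefore holds. Moreover $\Theta$ differs by $O(\omega^{-2})$ from the diagonal operator with entries $1/m\omega$, $m\ne0$. The eigenvalue near $1/\omega$ is simple, and $g=2\beta J_1(k_A)/\omega+O(\omega^{-2})$. Both properties thus hold for $0<k_A<2.4$.

## III. The Green's function

From now on $k_A$ and $\omega$ are fixed. Put

$$
\ell=\ln(1/n),\qquad \xi=\sqrt{b/\Delta},\qquad a=L/\xi=\sqrt{4\pi/\ell},\qquad \mathbf y_j=\mathbf R_j/\xi,\qquad \mathbf q=\xi\mathbf k .
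$$

We write $X\simeq X'$ when $\|X-X'\|\to0$ as $n\to0$, with the uniformity stated in the theorem.

A sequence $\alpha\in\ell^2(\mathbb Z^2)$, indexed by the impurities, has Fourier transform $\hat\alpha(\mathbf q)=\sum_j\alpha_je^{-ia\mathbf q\cdot j}$ on the zone $\mathcal B=[-\pi/a,\pi/a]^2$. Functions of $\mathbf q$ act on such sequences as Fourier multipliers. Note that $\mathcal B$ exhausts the plane as $n\to0$.

Fix $\mu>\max(0,-\nu)$, and set

$$z=E_c-\mu\Delta,\qquad G=(K_0-z)^{-1},\qquad r=(q^2+\mu)^{-1}.$$

Let $\iota$ embed $\ell^2(\mathbb Z^2;\mathfrak h)$ at the impurity sites, so that $K=K_0+U\iota\iota^\dagger$. We split $\mathfrak h$ into three channels. Channel $0$ is spanned by $u_0$, channel $1$ is spanned by $v$, and channel $\perp$ is their orthogonal complement. Let $\mathcal N$ multiply them by $a\sqrt b$, $L\sqrt b/g$ and $1$, respectively. Define

$$F=\mathcal N(U^{-1}+\iota^\dagger G\iota)\mathcal N,\qquad \Gamma=\sqrt\Delta\,G\iota\mathcal N .$$

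Whenever $F$ is invertible, so is $K-z$, and the exact multiple-scattering formula reads

$$
\Delta(K-z)^{-1}=\Delta G-\Gamma F^{-1}\Gamma^\dagger .\tag{S4}
$$

**Lemma 1.** *We have $F\simeq F_\infty\oplus F_\perp$. Here $F_\perp$ is the restriction of $U_c^{-1}+\Theta$ to the channel $\perp$, which is invertible by (P2), and*

$$
F_\infty(\mathbf q)=\begin{pmatrix}1+r&\bar wr\\ wr&-\nu-\mu-\mu r\end{pmatrix}.\tag{S5}
$$

*Proof.* Let $\chi$ be a smooth radial cutoff, equal to one near $\mathbf k=0$ and supported in a small disk. By (P1),

$$
G(\mathbf k)=\chi(\mathbf k)\frac{|u_{\mathbf k}\rangle\langle u_{\mathbf k}|}{\varepsilon(\mathbf k)+\mu\Delta}+G_{\rm reg}(\mathbf k,z),\tag{S6}
$$

where $G_{\rm reg}$ is smooth in $\mathbf k$ and in $z$ near $E_c$.

*Terms on one impurity.* Let $G_{\rm loc}=\int_{\mathbf k}G(\mathbf k)$. Its $00$ element is $\ln(1/\Delta)/4\pi b+O(1)$. Since $\ln(1/\Delta)=\ell+O(\ln\ell)$, the on-site $00$ element of $F$ tends to $1$. The $01$ element vanishes by symmetry. The $0\perp$ element of $G_{\rm loc}$ is $O(1)$, so that of $F$ is $O(a)$.

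For the other elements, Eq. (S6) gives

$$
\Pi G_{\rm loc}\Pi=\Theta-\mu\Delta\int_{\mathbf k}\chi\,\frac{\Pi|u_{\mathbf k}\rangle\langle u_{\mathbf k}|\Pi}{\varepsilon(\varepsilon+\mu\Delta)}+O(\Delta).\tag{S7}
$$

The integral has norm $O(\ell)$, so the correction to $\Theta$ is $O(n)$. Also $U^{-1}-U_c^{-1}=O(n)$. The $\perp\perp$ element of $F$ therefore tends to $F_\perp$. Because $(U_c^{-1}+\Theta)v=0$, the $1\perp$ element is $O(Ln)\to0$.

By Eq. (S3), the $11$ element of the integral is $[1+o(1)]g^2\ell/4\pi b^2$. The on-site $11$ element of $F$ is thus

$$
\frac{b}{ng^2}\left[-\frac{ng^2}{b}\nu-\mu\Delta\frac{g^2\ell}{4\pi b^2}+o(n)\right]\longrightarrow-\nu-\mu .
$$

*Negligible terms between impurities.* Say that a symbol $f$ supported in the disk has order $p\ge1$ if, for all multi-indices $\gamma$,

$$\|\partial^\gamma f\|\le c_\gamma(k+1/\xi)^{p-2-|\gamma|}.$$

Split $f$ smoothly into dyadic shells of radius $\kappa\ge1/\xi$, the innermost being a disk. Integration by parts bounds the Fourier transform of each shell by $c_N\kappa^p(1+\kappa|\mathbf x|)^{-N}$ for every $N$. Summing over shells bounds the kernel of $f$ by

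$$
c\,|\mathbf x|^{-p}(1+|\mathbf x|/\xi)^{-3}.\tag{S8}
$$

By Eq. (3), at most $cnR^2$ other impurities lie within distance $R$ of a given one, and none lie closer than $\rho L$. The sum of (S8) over them is $O(n\xi)$ for $p=1$, $O(n\ln\ell)$ for $p=2$, and $O(L^{-p})$ for $p\ge3$. By the Schur test, these row and column sums bound the operator norm.

In channels $0$ and $1$ we keep only the leading part of Eq. (S6),

$$
\frac{\chi}{bk^2+\mu\Delta}\begin{pmatrix}1&g\bar w(\mathbf k)\\ gw(\mathbf k)&g^2k^2\end{pmatrix},\tag{S9}
$$

and we discard every element involving $\perp$. Equations (S1) and (S3), together with (P1), give the following bounds on the discarded terms.

| Channels | Order $p$ | Factor from $\mathcal N$ | Contribution to $F$ |
|---|---|---|---|
| $00$ | 2 | $O(1/\ell)$ | $O(n)$ |
| $01$ | 3 | $O(L/\sqrt\ell)$ | $O(n)$ |
| $11$ | 4 | $O(L^2)$ | $O(n)$ |
| $0\perp$ | 1 | $O(1/\sqrt\ell)$ | $O(1/L)$ |
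| $1\perp$ | 2 | $O(L)$ | $O(L^{-1}\ln\ell)$ |
| $\perp\perp$ | 2 | $1$ | $O(n\ln\ell)$ |

All of these tend to zero. The kernel of $G_{\rm reg}$ decays faster than any power and is also negligible. The same is true of the change made by removing $\chi$ from Eq. (S9) and integrating over the whole plane.

*Surviving terms.* For $i\ne j$ we are left with $a^2\varphi(\mathbf y_i-\mathbf y_j)$, where $\varphi$ has Fourier transform

$$
\hat\varphi(\mathbf q)=r\begin{pmatrix}1&\bar w\\ w&-\mu\end{pmatrix}.
$$

We used $q^2r=1-\mu r$, and the constant does not contribute at $\mathbf y\ne0$. The function $\varphi$ is smooth away from the origin and is bounded by $c|\mathbf y|^{-1}e^{-c'|\mathbf y|}$.

Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is smooth and compactly supported, and $\varphi_2$ has a radially decreasing majorant of integral $\delta$. We can make $\delta$ arbitrarily small. The counting bound above shows that the matrix built from $\varphi_2$ has norm $O(\delta)$, and also $\|\hat\varphi_2\|\le\delta$.

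For $\varphi_1$, replacing $\mathbf y_j$ by $aj$ and restoring the terms $i=j$ changes the row and column sums by $O(a)$, since $|\mathbf y_j-aj|\le\Lambda a$. By Poisson summation, the resulting convolution has symbol $\sum_{j}\hat\varphi_1(\mathbf q+2\pi j/a)$. This approaches $\hat\varphi_1$ uniformly on $\mathcal B$. Letting $n\to0$ and then $\delta\to0$ shows that the terms between impurities are $\simeq\hat\varphi$. Adding the on-site terms gives Eq. (S5). ∎

## IV. The effective Hamiltonian

To evaluate Eq. (S4) we also need the limit of $\Gamma=(\Gamma_0,\Gamma_1,\Gamma_\perp)$. Let $\tilde K=(K_0-E_c)/\Delta$. The resolvent identity gives

$$
\frac{F(\mu)-F(\mu')}{\mu'-\mu}=\Gamma^\dagger\,\frac{\tilde K+\mu}{\tilde K+\mu'}\,\Gamma .
$$

For small $n$ we have $|\tilde K+\mu'|\ge\mu'$, so the middle factor differs from one by at most $|\mu-\mu'|/\mu'$. Apply Lemma 1, then let $\mu'\to\mu$. This shows that $\Gamma$ is bounded and that $\Gamma^\dagger\Gamma\simeq-\partial_\mu F_\infty\oplus0$. In particular,

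$$
\Gamma_0^\dagger\Gamma_0\simeq r^2,\qquad\Gamma_1^\dagger\Gamma_1\simeq1+q^2r^2,\qquad\Gamma_\perp\simeq0 .\tag{S10}
$$

Next define an isometry from $\ell^2(\mathbb Z^2)$ onto the Bloch states of long wavelength,

$$
(Y_0\alpha)(\mathbf x)=L\int_{\xi\mathbf k\in\mathcal B}\frac{d^2k}{(2\pi)^2}\,e^{i\mathbf k\cdot\mathbf x}\,u_{\mathbf k}\,\hat\alpha(\xi\mathbf k).
$$

Its range is invariant under $G$, and $k^2=O(n)$ there. On the orthogonal complement, $\|\Delta G\|=O(\Delta/n)\to0$. Hence

$$\Delta G\simeq Y_0\,r\,Y_0^\dagger.\tag{S11}$$

Let $\mathcal S$ send $\alpha$ to the sequence whose Fourier transform is $\sum_j\alpha_je^{-i\mathbf q\cdot\mathbf y_j}$. The definitions and Eqs. (S1) and (S3) give

$$Y_0^\dagger\Gamma_0=[1+O(n)]\,r\,\mathcal S,\qquad Y_0^\dagger\Gamma_1=[1+O(n)]\,\bar wr\,\mathcal S .$$

Expand $e^{-i\mathbf q\cdot(\mathbf y_j-aj)}$ in its power series. If $|f|\le c/(1+q)$, then

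$$\|f(\mathcal S-1)\|\le\sum_{p\ge1}\frac{(2\Lambda)^p}{p!}\sup_{\mathcal B}|f|\,(aq)^p=O(a),$$

because $aq\le\sqrt2\pi$ on $\mathcal B$. Therefore

$$
Y_0^\dagger\Gamma_0\simeq r,\qquad Y_0^\dagger\Gamma_1\simeq\bar wr.\tag{S12}
$$

Now compare Eqs. (S10) and (S12). The part of $\Gamma_0$ orthogonal to the range of $Y_0$ tends to zero. The corresponding part of $\Gamma_1$, namely $Y_1=(1-Y_0Y_0^\dagger)\Gamma_1$, satisfies $Y_1^\dagger Y_1\simeq1$. It represents the $1/r$ tails of the resonant states. With $Y=(Y_0,Y_1)$ we obtain

$$
Y^\dagger Y\simeq1,\qquad(\Gamma_0,\Gamma_1)\simeq Y\Gamma_\infty,\qquad \Gamma_\infty=\begin{pmatrix}r&\bar wr\\0&1\end{pmatrix}.
$$

Let

$$\mathcal D=\det(H_{\rm eff}+\mu)=(\nu+\mu)q^2+(\mu+1)(\nu+\mu+1).$$

Then $\det F_\infty=-r\mathcal D$, which is bounded away from zero. So $F$ is invertible for small $n$, with uniformly bounded inverse. Multiplying the $2\times2$ matrices gives

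$$
\begin{pmatrix}r&0\\0&0\end{pmatrix}-\Gamma_\infty F_\infty^{-1}\Gamma_\infty^\dagger=\frac1{\mathcal D}\begin{pmatrix}\nu+\mu+1&\bar w\\ w&q^2+\mu+1\end{pmatrix}=(H_{\rm eff}+\mu)^{-1}.
$$

Inserting these results in Eq. (S4) yields

$$
\Big(\frac{K-E_c}{\Delta}+\mu\Big)^{-1}\simeq Y\,(H_{\rm eff}+\mu)^{-1}\,Y^\dagger .\tag{S13}
$$

Both sides are self-adjoint, and $Y$ is asymptotically an isometry. Away from zero, each point of the spectrum of the left side therefore lies within $o(1)$ of the spectrum of $(H_{\rm eff}+\mu)^{-1}$, and conversely. This proves part (a) for the resonant spin.

## V. The Chern number

Let $\mathcal O$ be multiplication by the phase of a unit flux inserted at a point off the lattice. If a projection $P$ commutes with $\mathcal O$ up to a compact operator, then $P\mathcal OP$ is Fredholm on the range of $P$. We call its index $C(P)$.

We use two standard facts [16]. For a projection with rapidly decaying kernel, this index equals the real-space Chern number of the Kubo formula. For a smooth Bloch projection $e$, it equals

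$$\frac1{2\pi i}\int\mathrm{tr}\;e\,[\partial_xe,\partial_ye]\,d^2q.$$

The latter fixes the orientation of the flux and agrees with the sign convention of Ref. [9].

The index is defined for every bounded, isolated band of $K$. Indeed, $[H(t),\mathcal O]$ has finite range and vanishes at infinity, while the resolvent of $K$ is compact when cut off to finitely many sites. The commutator of $\mathcal O$ with the resolvent is therefore compact, and so is its commutator with the band projection.

This index also equals that of the corresponding band of the one-period evolution. Let $\mathcal U(t)$ be the propagator and $H_F$ the Floquet Hamiltonian, with its branch cut in a gap. The unitary map $\psi\mapsto\mathcal U(t)e^{iH_Ft}\psi$ between the two band spaces has exponentially decaying kernel, so it intertwines $\mathcal O$ up to a compact operator.

Let $P$ project onto the impurity band of $K$, and let $e(\mathbf q)$ project onto the lower band of $H_{\rm eff}$. Choose a continuous function that vanishes at zero, equals one near the lower band and vanishes near the upper band, all in the resolvent variable. Applying it to Eq. (S13) gives

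$$P\simeq Y\,e\,Y^\dagger.\tag{S14}$$

Write $H_{\rm eff}=d_0+\mathbf d\cdot\boldsymbol\sigma$, with $d_x+id_y=-w$ and $d_z=(q^2-\nu)/2$. At infinity $\hat{\mathbf d}$ tends to the north pole, so $e\to\mathrm{diag}(0,1)$.

- For $\nu<0$, the vector $\hat{\mathbf d}$ stays in the northern hemisphere, and $C(e)=0$.
- For $\nu>0$, it starts at the south pole and its azimuth winds $-\eta$ times, so $C(e)=-\eta$.

It remains to transfer this number to $P$. The sharp momentum cutoff in $Y_0$ is nonlocal, so we first smooth it. Given $\delta>0$, choose $Q>1/\delta$ and a smooth projection $e'$ with $\|e'-e\|<\delta$ and $e'=\mathrm{diag}(0,1)$ for $q\ge Q$. For small $n$, it is a smooth periodic function on $\mathcal B$, and $C(e')=C(e)$.

Let $\zeta(\mathbf q)$ be smooth, equal to one for $q\le Q$ and zero for $q\ge2Q$. Put

$$
Y'=\big(Y_0\zeta,\ \ \Gamma_1-Y_0\zeta\,\bar wr\big).
$$

Equation (S12) gives $\|(Y'-Y)e'\|=O(\delta)+o(1)$. By Eq. (S14), the map $Z=PY'e'$ from the range of $e'$ to the range of $P$ is then bounded below, and so is its adjoint, once $\delta$ and $n$ are small. Thus $Z$ is invertible.

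For each fixed $n$, the kernel of $Y'$ decays rapidly in $|\mathbf x-Lj|$. Hence $\mathcal OY'-Y'\mathcal O$ is compact, where $\mathcal O$ acts on sequences through the positions $Lj$. It follows that

$$(P\mathcal OP)\,Z=Z\,(e'\mathcal Oe')+\text{compact}.$$

The two indices agree, so $C(P)=C(e)$. This proves part (b) for the resonant spin.

## VI. The remaining bands

*The other spin of host II.* At $\mathbf k=0$ the light couples $|+\rangle$ to $e^{is\eta\omega t}|-\rangle$, with amplitude of modulus $|A|k_A$ to leading order. Second-order perturbation theory gives the two band edges,

$$
\begin{aligned}
E_c^{(s=\eta)}&=M+\beta k_A^2-\frac{A^2k_A^2}{\omega-2M}+o(k_A^2),\\
E_c^{(s=-\eta)}&=M+\beta k_A^2+\frac{A^2k_A^2}{\omega+2M}+o(k_A^2).
\end{aligned}
$$

Thus $E_c$ lies in a gap of the clean block $s=-\eta$. In that block the terms between impurities are $O(e^{-cL})$. For $z=E_c+O(\Delta)$ the on-site term is

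$$
U^{-1}+G_{\rm loc}(z)=\big[U_c^{-1}+G_{\rm loc}(E_c)\big]-\nu ng^2/b+O(\Delta).
$$

The bracket is self-adjoint, and zero is at worst an isolated point of its spectrum. Since $\nu\ne0$ and $\Delta=o(n)$, the whole expression has an inverse of norm $O(1/n)$. This dominates the terms between impurities, so the block has no spectrum in the window. The same holds for any subset of the impurities. This completes parts (a) and (b).

*The lower bands.* Choose the bottom $E_0$ of the Floquet zone in the gap between replicas, away from the discrete levels of a single impurity of strength $U_c$. For small $n$, it lies outside the spectrum for every subset of the impurities, because the terms between impurities are again exponentially small.

The point $E_c-\mu\Delta$ has the same property in the resonant block. Removing impurities compresses $F$ to the remaining sites, and the bound

$$\mathrm{Re}\,(\sigma_zF_\infty)=\mathrm{diag}(1+r,\ \nu+\mu+\mu r)\ge\min(1,\nu+\mu)>0$$

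survives compression.

For either spin, we can therefore define the spectral projection onto $(E_0,E_c-\mu\Delta)$ in three cases. Let it be $P_{\rm all}$ with all impurities present, $P_{\rm half}$ with only those at $x>0$, and $P_{\rm none}$ with none.

Deform $\mathcal O$ so that it equals one outside a narrow cone about the positive $x$ axis. This does not change any index. The first two potentials agree in the cone, so the resolvent identity shows that $(P_{\rm all}-P_{\rm half})(\mathcal O-1)$ is compact. Since $C(P)$ is the index of $1+P(\mathcal O-1)P$, we obtain $C(P_{\rm all})=C(P_{\rm half})$. A cone about the negative axis gives $C(P_{\rm half})=C(P_{\rm none})$.

For host I, $P_{\rm none}=0$. For host II it projects onto the valence band, which is trivial at $k_A=0$ because $M-B\lambda_{\mathbf k}>0$, and which remains trivial for small $k_A$. This proves part (c).

*Edge modes.* Graf and Tauber [17] assign a bulk index to each quasienergy gap of a local periodic drive, without assuming translation invariance. They prove that it equals the edge index, which counts chiral modes, and that it changes between two gaps by the Chern number of the intervening band.

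Their bulk index is a trace concentrated near the crossing of two cuts, and it is independent of where they cross. Moving the crossing far to either side in the half-plane configuration shows that the gap at $E_c-\mu\Delta$ has its clean index, which is zero. The gap above the impurity band therefore carries one net chiral mode for each resonant spin when $\nu>0$.

## VII. The random impurity strengths

Let $E$ be a quasienergy in the closed subinterval of the corollary. Write the allowed strengths as $U_j=U_0+t_j$, with $|t_j|\le\tau$. By the uniformity in the theorem, $E$ lies outside the spectrum whenever all $t_j$ equal a common value $t\in[-\tau,\tau]$.

Let $K_{U_0}$ be the Floquet operator with all strengths equal to $U_0$, and put

$$T=\iota^\dagger(K_{U_0}-E)^{-1}\iota .$$

Then $1+tT$ is invertible for all $|t|\le\tau$. Since $T$ is self-adjoint, this implies $\tau\|T\|<1$. Hence $1+\mathrm{diag}(t_j)\,T$ is invertible for every choice of the $t_j$, and $E$ remains outside the spectrum.

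The same argument applies at $E_0$. Scaling all $t_j$ to zero therefore deforms the projection onto $(E_0,E)$ continuously in norm, which leaves its index unchanged. This proves the corollary. ∎
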